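\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Combinatorial Types and Graphs of

Full-Dimensional $0/1$-Polytopes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A $0/1$-polytope is a polytope whose vertices lie in $\{0,1\}^n$. Sarangarajan and Ziegler showed that the number of combinatorial types of $n$-dimensional $0/1$-polytopes is at least about the square root of the trivial upper bound $2^{2^n}$. We prove that this number is asymptotic to $2^{2^n}/(2^nn!)$, and we find the second term. Moreover, almost every $0/1$-polytope is determined, up to a symmetry of the hypercube, by its abstract graph. We also count the types with $k$ vertices. We obtain an asymptotic formula for $k\geq(2+\varepsilon)n$, and the asymptotics of the logarithm whenever $k-n\to\infty$. A transition occurs at $k-n\sim\sqrt{2n/\log_2n}$. On a logarithmic scale, the types of $0/1$-polytopes are as numerous as the types of all polytopes below this point, and as numerous as the $0/1$-equivalence classes above it.
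\end{abstract}

\section{Introduction}

Write $V_n=\{0,1\}^n$ for the set of vertices of the hypercube $Q_n$, and put $M=2^n$. The convex hulls of subsets of $V_n$ are the $0/1$-polytopes of $Q_n$. They are classified under four relations, each coarser than the one before: $0/1$-equivalence (that is, equivalence under the symmetries of $Q_n$), congruence, affine equivalence, and combinatorial equivalence. The problem of counting the classes of full-dimensional $0/1$-polytopes is the subject of the first lecture of Ziegler \cite{Zie}, and it appears in Zong \cite[Problem 5.1]{Zon}.

The finest relation comes from a group action, and it is the best understood. Aichholzer \cite{Aic} enumerated its classes for $n=5$. Chen and Guo \cite{CG} used cycle indices to count the classes with more than $2^{n-3}$ vertices, and they completed the case $n=6$. Much less is known about combinatorial types. Sarangarajan and Ziegler \cite[Proposition 8]{Zie} constructed at least
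\[
\frac{2^{M/2-4}}{2^{n-1}(n-1)!}
\]
of them. This bound, usually quoted as $2^{2^{n-2}}$, is the best one that we are aware of.

Let $T_n$ (resp., $F_n$) be the number of combinatorial types (resp., $0/1$-equivalence classes) of full-dimensional $0/1$-polytopes of $Q_n$. Our first result, Theorem \ref{total}, states that
\begin{equation}\label{main1}
T_n=\frac{1}{2^nn!}\left(2^M-\frac{n(n-1)(3n-4)}{6}\,2^{3M/4}\right)+O\big(2^{0.69M}\big).
\end{equation}
The other three relations are treated with the same precision, so that the counting problem is settled asymptotically for all four.

For the leading term of (\ref{main1}), the graphs alone suffice. We show in Theorem \ref{graph} that almost every $0/1$-polytope of $Q_n$ is determined by its abstract graph among all $0/1$-polytopes of $Q_n$, up to $0/1$-equivalence. Blind and Mani-Levitska \cite{BM} proved that the graph of a simple polytope determines its type, but a random $0/1$-polytope is far from simple. The density and the expansion of its graph have been studied in \cite{CDLS,GT,KR}. A different reconstruction problem for random subsets of $V_n$ was solved by Przykucki, Roberts and Scott \cite{PRS}.

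We also fix the number $k$ of vertices, and write $T_n(k)$ and $F_n(k)$ for the corresponding counts. We find that $T_n(k)=F_n(k)$ for $k>3M/4$, and that
\begin{equation}\label{main2}
T_n(k)\sim F_n(k)\sim\frac{1}{2^nn!}\binom Mk\qquad\mbox{for}\quad 2n+\frac{50n}{\log n}\leq k\leq\frac{3M}4,
\end{equation}
see Corollary \ref{many} and Theorem \ref{middle}. For fewer vertices the behavior changes. Put $r=k-n-1$. Theorem \ref{few} asserts that
\begin{equation}\label{main3}
\log T_n(k)\sim k\min\left\{n,\ r^2\log\frac kr\right\}\qquad\mbox{for}\quad k\leq3n,\ r\to\infty.
\end{equation}
Let $P_n(k)$ be the number of combinatorial types of arbitrary $n$-dimensional polytopes with $k$ vertices. Then $T_n(k)\leq\min\{F_n(k),P_n(k)\}$, and our results imply that this bound is sharp on a logarithmic scale whenever $k-n\to\infty$.

Formulas (\ref{main1}) and (\ref{main2}) are derived in Sections 2--5 from a study of the partitions of the vertex set into two faces. The idea of recognizing the facets of $Q_n$ in the face lattice is due to Sarangarajan and Ziegler, who applied it to a special family. For (\ref{main3}), we show in Sections 6 and 7 how to extend a random integer configuration, at little cost, to the Gale diagram of a $0/1$-polytope. Sections 8 and 9 deal with graphs.

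Throughout, $\log$ has base $2$, $[N]=\{1,\ldots,N\}$, and $c$ denotes a positive absolute constant, not always the same. In asymptotic arguments $n$ is assumed to be large.

\section{The number of $0/1$-equivalence classes}

This section contains two routine consequences of Burnside's lemma. We shall often use the fact that affine functions have only $2^{O(n^2)}$ sign vectors on $V_n$. Indeed, these sign vectors correspond to the faces of an arrangement of $M$ hyperplanes in $\R^{n+1}$.

Let $B_n$ be the symmetry group of $Q_n$, of order $2^nn!$. A symmetry that fixes a vertex is conjugate to a permutation of the coordinates. If this permutation has $n-j$ cycles, then the symmetry fixes $M/2^j$ vertices, and it is a product of $j$ reflections in hyperplanes $x_a=x_b$ or $x_a+x_b=1$. So at most $n^{2j}$ symmetries fix exactly $M/2^j$ vertices, and for $j=1$ their number is $n(n-1)$.

\begin{lemma}\label{burn1}
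The number of orbits of $B_n$ on the subsets of $V_n$ and the number $F_n$ are both equal to
\[
\frac{2^M+n(n-1)2^{3M/4}}{2^nn!}+O\big(2^{5M/8}\big).
\]
\end{lemma}

\pf Each of the above reflections has $3M/4$ cycles on $V_n$. Any other nontrivial symmetry has at most $M/4$ fixed vertices, and hence at most $5M/8$ cycles. This gives the number of orbits. A hyperplane contains at most $M/2$ vertices, so only $2^{M/2+O(n^2)}$ subsets fail to be full-dimensional. \qed

\begin{lemma}\label{burn2}
For $n\leq k\leq3M/4$, the number of orbits of $B_n$ on the $k$-subsets of $V_n$ is $(1+O(e^{-ck}))\binom Mk/(2^nn!)$.
\end{lemma}

\pf Consider a nontrivial symmetry with $f$ fixed vertices. For $x>0$ and $l\geq2$ we have $1+x^l\leq(1+x^2)^{l/2}$. Hence the number of invariant $k$-subsets is at most
\begin{equation}\label{fixed}
x^{-k}(1+x)^f(1+x^2)^{(M-f)/2}.
\end{equation}
If $k\geq n^2$, take $p=k/M$ and $x=p/(1-p)$. By Stirling's formula, (\ref{fixed}) is at most
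\[
O(\sqrt k)\binom Mk\big(1-2p(1-p)\big)^{M/4}\leq O(\sqrt k)\binom Mke^{-k/8},
\]
and we may sum over $B_n$. If $k<n^2$, take $g=\max\{f,M^{2/3}\}$ and $x=k/g$. Then (\ref{fixed}) is $O(\sqrt k)(g/M)^k\binom Mk$. The sum of $(g/M)^k$ over the nontrivial symmetries is at most $\sum_{j\geq1}n^{2j}2^{-jk}+2^nn!\,2^{-nk/3}=O(n^22^{-k})$. \qed

\section{Splits of a $0/1$-polytope}

Let $P$ be a full-dimensional $0/1$-polytope of $Q_n$ with vertex set $V$. A \emph{split} of $P$ is a partition of $V$ into the vertex sets of two nonempty faces. Every nonconstant affine function with values in $\{0,1\}$ on $V$ defines a split. In particular, $x_1,\ldots,x_n$ define $n$ distinct \emph{coordinate splits}. In this section, we describe the large polytopes that have further splits. The reason for doing so is the following observation.

\begin{lemma}\label{rigid}
Let $\varphi\colon V\to V'$ be a combinatorial isomorphism between full-dimensional $0/1$-polytopes $P$ and $P'$ of $Q_n$. Then the $n$ coordinates of $\varphi$ are indicator functions of parts of $n$ distinct splits of $P$. In particular, if $P$ has only coordinate splits, then $P$ and $P'$ are $0/1$-equivalent.
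\end{lemma}

\pf The coordinate splits of $P'$ pull back to distinct splits of $P$. If these are the coordinate splits, then $\varphi$ merely permutes the coordinates and complements some of them. \qed

Let $H^t$ be the hyperplane $x_1+\cdots+x_t=\lfloor t/2\rfloor$. For $t=1,2,3,4$, it contains $M/2$, $M/2$, $3M/8$, $3M/8$ vertices of $Q_n$, respectively. The next lemma goes back to Erd\H os \cite{Erd}.

\begin{lemma}\label{hyper}
A hyperplane with exactly $t$ nonzero coefficients contains at most $2^{-t}\binom t{\lfloor t/2\rfloor}M\leq M/\sqrt t$ vertices of $Q_n$. If it contains more than $5M/16$ vertices, then it is equivalent to $H^t$, and $t\leq4$.
\end{lemma}

\pf After a symmetry, the nonzero coefficients are positive. The solutions in $\{0,1\}^t$ then form an antichain, and Sperner's theorem gives the bound. An antichain with more than $5\cdot2^t/16$ elements exists only for $t\leq4$, and it must have the maximum size. Hence it is a middle level, which determines the hyperplane. \qed

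The images under $B_n$ of the sets
\[
\{x\in V_n\colon x_1+x_2\in\{0,1\}\}\quad\mbox{and}\quad\{x\in V_n\colon x_1+x_2+x_3-1\in\{0,1\}\}
\]
will be called \emph{triangular} and \emph{octahedral}, respectively, and both kinds will be called \emph{special}. There are $4\binom n2$ triangular sets and $4\binom n3$ octahedral sets, each of size $3M/4$. For a special set $S$, let $f_S$ be the affine function that corresponds to $x_1+x_2$ or to $x_1+x_2+x_3-1$.

\begin{theorem}\label{splits}
There is a family $\mathcal W$ of $2^{O(n^2)}$ subsets of $V_n$, each of size at most $11M/16$, with the following property. Suppose that $V$ lies in no member of $\mathcal W$. Then each noncoordinate split of $P$ is defined by $f_S$ for some special set $S\supseteq V$.
\end{theorem}

\pf For affine functions $f_1$ and $f_2$, put
\begin{equation}\label{W}
W=\{x\in V_n\colon f_1(x)=0<f_2(x)\}\cup\{x\in V_n\colon f_2(x)=0<f_1(x)\}.
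\end{equation}
Let $\mathcal W$ consist of all such sets of size at most $11M/16$. Given a noncoordinate split, choose $f_i$ to vanish on its $i$-th part and to be positive on the other part. Then $V\subseteq W$, so $|W|>11M/16$. Neither hyperplane $f_i=0$ is equivalent to $H^1$.

Case 1. One of the hyperplanes is equivalent to $H^2$. After a symmetry, the corresponding function is a positive multiple of $1-x_1-x_2$. So the assertion holds with a triangular set.

Case 2. Both hyperplanes contain at most $3M/8$ vertices. Then both sets on the right of (\ref{W}) have more than $5M/16$ elements. Thus each $f_i$ vanishes at more than $5M/16$ vertices, and it is positive at more than $5M/16$ vertices. Each open side of $H^4$ contains exactly $5M/16$ vertices, and the smaller side of $H^3$ contains $M/8$. By Lemma \ref{hyper}, we may therefore take $f_i=s_i-1$, where $s_i$ is a sum of three literals $x_a$ or $1-x_a$ in distinct variables.

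Suppose that $s_2\geq2$ at every vertex with $s_1=1$. On these vertices a literal has mean at most $2/3$, with equality only for the complements of the literals of $s_1$. Hence $s_2=3-s_1$, and the assertion holds with an octahedral set. The same is true with $s_1$ and $s_2$ interchanged.

Otherwise both $\{s_1=1,\,s_2\leq1\}$ and $\{s_2=1,\,s_1\leq1\}$ meet $V_n$. If $s_1$ and $s_2$ share a variable, then these conditions involve at most five variables, so each holds at $M/32$ vertices or more. If no variable is shared, each holds at $3M/16$ vertices. Hence $|W|\leq2(3/8-1/32)M=11M/16$, a contradiction. \qed

Together with Lemma \ref{rigid}, this gives the following consequence.

\begin{corollary}\label{many}
If $k>3M/4$, then $T_n(k)=F_n(k)$.
\end{corollary}

For example, the values $F_6(k)$ tabulated in \cite{CG} also count combinatorial types when $k\geq49$. Thus $T_6(49)=3492397119$.

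\section{The computation of $T_n$}

In this section, we show that the special sets account for almost all of the difference between $F_n$ and $T_n$.

\begin{theorem}\label{total}
The number $T_n$ and the number of affine equivalence classes of full-dimensional $0/1$-polytopes of $Q_n$ are both equal to
\[
\frac{1}{2^nn!}\left(2^M-\frac{n(n-1)(3n-4)}{6}\,2^{3M/4}\right)+O\big(2^{0.69M}\big).
\]
The number of congruence classes is $F_n+O(2^{0.69M})$.
\end{theorem}

\pf Call $V\subseteq V_n$ \emph{exceptional} if it lies in a hyperplane, in a member of $\mathcal W$, or in two special sets, or if it lies in a special set $S$ and is invariant under a nontrivial affine automorphism of $\mathrm{conv}(S)$.

The complements of the special sets are affine subspaces of codimension two over $\mathbb F_2$. So two special sets share at most $5M/8$ points. The polytope $\mathrm{conv}(S)$ has at most $M^{n+1}$ affine automorphisms. A nontrivial one fixes at most $M/2$ vertices, and so it has at most $5M/8$ orbits on $S$. Thus the number of exceptional sets is at most $2^{11M/16+O(n^2)}=O(2^{0.69M})$.

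For a full-dimensional set $V$, let $m(V)$ be the number of $0/1$-equivalence classes that have the combinatorial type of $P=\mathrm{conv}(V)$. Summing over all such $V$, we have
\begin{equation}\label{mass}
F_n-T_n=\sum_V\frac{|\mathrm{Stab}_{B_n}(V)|}{2^nn!}\left(1-\frac1{m(V)}\right).
\end{equation}
Let $V$ be nonexceptional. If $V$ lies in no special set, then $m(V)=1$ by Theorem \ref{splits} and Lemma \ref{rigid}.

Suppose that $V$ lies in a special set $S$. Then $P$ has exactly $n+1$ splits, defined by $h_0=f_S$ and $h_i=x_i$ for $i\in[n]$. An affine automorphism of $P$ permutes the splits, and hence the functions $h_i$ and $1-h_i$. So it preserves $S$, and it must be the identity. In particular, the stabilizer of $V$ is trivial.

The linear parts of $h_0,\ldots,h_n$ satisfy a single relation. It involves three of them if $S$ is triangular, and four if $S$ is octahedral. For each index $a$ in this relation, let $L_a$ be the invertible affine map with coordinates $h_i$, $i\neq a$. Then $L_a(P)$ is a $0/1$-polytope. By Lemma \ref{rigid}, every $0/1$-polytope of $Q_n$ with the type of $P$ is $0/1$-equivalent to some $L_a(P)$.

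If an isometry $\rho$ maps $L_a(P)$ to $L_b(P)$, then $L_b^{-1}\rho L_a$ is the identity, and so $L_bL_a^{-1}$ is an isometry. This means that the linear parts of $h_a$ and $h_b$ have the same square, whence $a=b$. Therefore $m(V)=3$ in the triangular case, and $m(V)=4$ in the octahedral case. Now (\ref{mass}) becomes
\[
F_n-T_n=\left(\frac23\cdot4\binom n2+\frac34\cdot4\binom n3\right)\frac{2^{3M/4}}{2^nn!}+O\big(2^{0.69M}\big),
\]
and Lemma \ref{burn1} gives the formula for $T_n$. The polytopes $L_a(P)$ are affinely equivalent and pairwise noncongruent. So the analogues of (\ref{mass}) for these two relations give the remaining assertions. \qed

\section{$T_n(k)$ for $k\geq2n+50n/\log n$}

In this section, we show that slightly more than $2n$ random vertices are enough to exclude all noncoordinate splits. As in Odlyzko \cite{Odl}, we treat the hyperplanes with few nonzero coefficients separately.

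\begin{theorem}\label{middle}
For $2n+50n/\log n\leq k\leq3M/4$, both $T_n(k)$ and $F_n(k)$ are equal to
\[
\big(1+O(e^{-ck})\big)\frac1{2^nn!}\binom Mk.
\]
\end{theorem}

\pf Let $v_1,\ldots,v_k$ be a random sequence of distinct vertices, and let $V$ be the set of its terms. By Lemmas \ref{burn2} and \ref{rigid}, it is enough to show that, with probability $1-O(e^{-ck})$, the polytope $\mathrm{conv}(V)$ is full-dimensional and has only coordinate splits. Consider a hyperplane $H$ that contains at least $k/2$ points of $V$.

Case 1. $|H\cap V_n|\leq n^{-1/6}M$. There are disjoint sets $I,J\subseteq[k]$ with $|J|\geq k/2-n$ such that all $v_j$, $j\in J$, lie in the affine hull of the $v_i$, $i\in I$, and this hull contains at most $n^{-1/6}M$ vertices. Since $k/2-n\geq12k/\log n$, the probability that such $I$ and $J$ exist is at most
\[
3^kn^{-(k/2-n)/6}\leq(3/4)^k.
\]

Case 2. $n^{-1/6}M<|H\cap V_n|\leq3M/8$. By Lemma \ref{hyper}, $H$ has at most $n^{1/3}$ nonzero coefficients. So there are $2^{O(n^{2/3})}$ possible sets $H\cap V_n$. By Hoeffding's inequality for sampling without replacement, each contains at least half of $V$ with probability at most $e^{-k/32}$.

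Furthermore, $V$ lies in a triangular set with probability at most $2n^2(3/4)^k$. Outside these three events, every hyperplane that contains at least half of $V$ is equivalent to $H^1$ or $H^2$. Such a hyperplane cannot contain $V$, and one equivalent to $H^2$ cannot support $\mathrm{conv}(V)$, since $V$ would then lie in a triangular set. Hence $V$ is full-dimensional, and the larger part of any split is cut out by a facet of $Q_n$. \qed

\section{Gale diagrams of $0/1$-polytopes}

This section prepares the proof of (\ref{main3}). Let $G=(g_1,\ldots,g_m)$ be a sequence of vectors in $\Z^r$, viewed also as an $r\times m$ matrix. A \emph{relation} of $G$ is an element of $R(G)=\{y\in\R^m\colon Gy=0\}$. We say that $G$ is \emph{binary} if $R(G)$ is spanned by $0/1$-vectors. We use Gale duality in the following form.

\begin{lemma}\label{gale}
Let $G$ be a binary sequence of $k=n+r+1$ vectors in $\Z^r$ with sum zero, any $k-2$ of which span $\R^r$. Then there is a full-dimensional $0/1$-polytope of $Q_n$ with distinct vertices $p_1,\ldots,p_k$ such that $R(G)$ consists of the vectors $(f(p_1),\ldots,f(p_k))$ with $f$ affine. Its faces are the complements of the supports of the nonnegative relations.
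\end{lemma}

\pf Extend the all-ones vector to a basis of $R(G)$ by $0/1$-vectors $y^1,\ldots,y^n$, and put $p_i=(y^1_i,\ldots,y^n_i)$. For $i\neq j$ there is a relation $y$ with $y_i=1$ and $y_j=0$, so $p_i\neq p_j$. The other assertions follow from the definitions. \qed

We wish to make a given sequence binary by adding few vectors. For a positive integer $b$, put
\[
\Sigma_b(G)=\{Gx\colon x\in\{0,\ldots,b-1\}^m\}.
\]
Let $w(G)$ be the product of the $\ell_1$-norms of the rows of $G$. The next lemma says that if $\Sigma_b(G)$ is large, then the small relations span almost all of $R(G)$.

\begin{lemma}\label{sumset}
Suppose that $G$ spans $\R^r$, and let $b,h$ be positive integers. Let $\Lambda$ be a rational subspace of codimension $e$ in $R(G)$ that contains every integer relation $y$ with $\|y\|_\infty<bh$. Then
\[
h^e\,|\Sigma_b(G)|\leq b^rw(G).
\]
\end{lemma}

\pf Let $\pi$ be the projection of $\Z^m$ onto $L=\Z^m/(\Lambda\cap\Z^m)\cong\Z^{r+e}$. Two points of $\{0,\ldots,bh-1\}^m$ have the same image under $\pi$ if and only if they have the same image under $G$. Choose $h^{r+e}$ points $x'\in\{0,\ldots,h-1\}^m$ whose images represent the cosets of $hL$. For each of them, the elements $\pi(hx+x')$ with $x\in\{0,\ldots,b-1\}^m$ lie in the coset of $\pi(x')$ and take $|\Sigma_b(G)|$ values. Hence
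\[
h^{r+e}|\Sigma_b(G)|\leq|\Sigma_{bh}(G)|\leq(bh)^rw(G),
\]
as required. \qed

A \emph{fiber} of $G$ is a nonempty set of the form $\{x\in\{0,1\}^m\colon Gx=z\}$. By a \emph{step} we mean appending to the current sequence the negative of the sum of some of its terms. The empty sum is allowed. Each step raises the dimension of the space of relations by one, and it creates a $0/1$-relation that involves the new term. So a step preserves the property of being binary.

\begin{theorem}\label{extend}
Suppose that $G$ spans $\R^r$, that $m\geq2$, and that some fiber of $G$ has affine dimension $m-\delta$. Put $\beta=\log\big(2^rw(G)/|\Sigma_2(G)|\big)$. Then $G$ can be made binary in $O(\delta+\beta\log m)$ steps.
\end{theorem}

\pf Let $R_0$ be the span of the $0/1$-relations of the current sequence. We regard vectors of $\R^m$ as padded with zeros, and let $e$ be the codimension of $\Lambda=R(G)\cap R_0$ in $R(G)$. Modulo the $0/1$-relations created by the steps, every relation of the current sequence is a relation of $G$. So it suffices to reach $e=0$.

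First append $-z$, where $z$ is the value of $G$ on the given fiber. The differences of the points of this fiber now lie in $\Lambda$, so $e\leq\delta$.

Suppose that $e\geq1$, and put $l=\lfloor\beta/e\rfloor+2$. By Lemma \ref{sumset} with $b=2$ and $h=2^{l-1}$, there is an integer relation $y\notin\Lambda$ of $G$ with $\|y\|_\infty<2^l$. We bring $y$ into $\Lambda$ by Horner's rule. Say that the $j$-th term \emph{represents} $u\in\Z^m$ if $\mathbf e_j-u\in R_0$, where $\mathbf e_j$ is the $j$-th unit vector. The term $g_i$ represents $\mathbf e_i$. The term produced by a step represents the negative of the sum of the vectors represented by the terms used.

Begin by appending a zero term, which represents $0$. If an appended term represents $u$ and if $s,s'\in\{0,1\}^m$, then three steps produce terms that represent
\[
-u,\qquad-u-s,\qquad2u+s-s'.
\]
After $3l+1$ steps, some term, say the $j$-th, represents $y$. This term equals $Gy=0$. So $\mathbf e_j$ is a $0/1$-relation, and $y\in R_0$. We have lowered $e$ in $O(1+\beta/e)$ steps. The theorem follows on summing over $1\leq e\leq\delta$. \qed

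For random sequences the parameters $\delta$ and $\beta$ are small. To see this, we use an inequality of Sidelnikov \cite{Sid}. If $X$ is a finite set of vectors of length $\sqrt m$ in a space of dimension at most $D$, then
\begin{equation}\label{sid}
\frac1{|X|^2}\sum_{\xi,\eta\in X}\langle\xi,\eta\rangle^{2s}\geq\frac{(2s-1)!!\,m^{2s}}{(D+2s)^s}.
\end{equation}
Indeed, let $A$ be the mean of $\xi^{\otimes2s}$ over $X$, and let $E$ be the expectation of $\gamma^{\otimes2s}$ for a standard Gaussian vector $\gamma$ in this space. Then $\langle A,E\rangle=(2s-1)!!\,m^s$ and $\langle E,E\rangle\leq(2s-1)!!\,(D+2s)^s$. So (\ref{sid}) follows from the Cauchy--Schwarz inequality.

\begin{lemma}\label{fiber}
Let $\Omega\subseteq[N]^d$ with $|\Omega|\geq N^d/2$, and let $s$ be a positive integer with $N^dm^s\leq2^m$. Then at least half of the sequences $G\in\Omega^m$ satisfy $|\Sigma_2(G)|\geq N^d/12$ and have a fiber of affine dimension at least
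\[
m-2s-1-\frac ms\ln\big(12(2m)^d\big).
\]
\end{lemma}

\pf Identify $\{0,1\}^m$ affinely with $\{-1,1\}^m$. For $j\in\{0,s\}$, put
\[
Z_j=4^{-m}\sum_{G\xi=G\eta}\langle\xi,\eta\rangle^{2j},
\]
where $\xi,\eta\in\{-1,1\}^m$ and $0^0=1$. Choose $G$ uniformly from $\Omega^m$. For $\xi\neq\eta$, the probability that $G\xi=G\eta$ is at most $1/|\Omega|$. The even moments of a sum of random signs are at most the Gaussian ones. Hence, with $(-1)!!=1$,
\[
\mathbb EZ_j\leq2^{-m}m^{2j}+2N^{-d}(2j-1)!!\,m^j\leq3N^{-d}(2j-1)!!\,m^j.
\]
By Markov's inequality, at least half of the sequences satisfy both $Z_0\leq12N^{-d}$ and $Z_s\leq12N^{-d}(2s-1)!!\,m^s$. For such a sequence, $|\Sigma_2(G)|\geq1/Z_0\geq N^d/12$.

Let $D$ be the largest dimension of the linear span of a fiber in $\{-1,1\}^m$. Applying (\ref{sid}) to each fiber, we get $Z_s\geq Z_0(2s-1)!!\,m^{2s}(D+2s)^{-s}$. Since $Z_0\geq1/|\Sigma_2(G)|\geq(2mN)^{-d}$, it follows that
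\[
\left(\frac m{D+2s}\right)^s\leq12(2m)^d.
\]
Some fiber has affine dimension at least $D-1$, and the bound follows from $e^{-x}\geq1-x$. \qed

\section{$T_n(k)$ for $k\leq3n$}

We can now count the types with few vertices.

\begin{theorem}\label{few}
Let $k=n+r+1\leq3n$. As $r\to\infty$, we have
\[
\log T_n(k)=(1+o(1))\,k\min\left\{n,\ r^2\log\frac kr\right\}.
\]
\end{theorem}

The \emph{labeled type} of a polytope with vertices $p_1,\ldots,p_k$ is the family of subsets of $[k]$ that index its faces. The lower bound rests on the following construction.

\begin{prop}\label{family}
Let $r\to\infty$ with $r\leq\sqrt n$, let $k=n+r+1$, and let $I=\{k-t,\ldots,k-1\}$, where $1\leq t<k$. There is a family $\mathcal A$ of $k$-tuples of distinct points of $V_n$, whose convex hulls are full-dimensional and have distinct labeled types, such that
\[
\log|\mathcal A|\geq(1-o(1))\,n\min\{n,\ r^2\log(n/r)\}.
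\]
Moreover, for each $(p_1,\ldots,p_k)\in\mathcal A$, some affine function equals $1$ at $p_i$ for $i\in I$ and $0$ at $p_i$ for $i\notin I$.
\end{prop}

\pf Fix $0<\varepsilon<1/10$, and put
\[
d=r-1,\qquad m=\lfloor(1-\varepsilon)n\rfloor,\qquad b=\lfloor n^{1-2\varepsilon}/r\rfloor,\qquad h=\lceil n^\varepsilon\rceil,
\]
\[
N=\min\big\{b^d,\ \lfloor2^{(1-2\varepsilon)n/d}\rfloor\big\}.
\]
Regard $\lambda\in[N]^d$ as a matrix with one row, and let $\Omega$ be the set of those $\lambda$ with $|\Sigma_b(\lambda)|\geq N/4$. For a random $\lambda$, the expected proportion of pairs $x,x'\in\{0,\ldots,b-1\}^d$ with $\lambda x=\lambda x'$ is at most $b^{-d}+1/N\leq2/N$. This proportion is always at least $1/|\Sigma_b(\lambda)|$. So $|\Omega|\geq N^d/2$ by Markov's inequality.

For $\lambda\in\Omega$, let $\Lambda(\lambda)$ be the span of the integer relations $y$ of $\lambda$ with $\|y\|_\infty<bh$. By Lemma \ref{sumset}, its codimension $e$ in $R(\lambda)$ satisfies $h^e\leq4db\leq n$. So $\lambda$ lies in the space $\Lambda(\lambda)^\perp$ of dimension at most $1+1/\varepsilon$. Consequently, at most $N^{1+1/\varepsilon}$ elements of $\Omega$ have the same $\Lambda(\lambda)$.

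Take one of the sequences $(\lambda_1,\ldots,\lambda_m)\in\Omega^m$ supplied by Lemma \ref{fiber} with $s=\lceil n^{3/4}\rceil$. Let $G$ consist of the following vectors of $\Z^d\times\Z$, in a fixed order:
\begin{equation}\label{config}
(-\lambda_i,0)\quad\mbox{for }i\in[m],\qquad(\mathbf e_a,j)\quad\mbox{for }a\in[d],\ |j|<bh.
\end{equation}
There are $O(n^{1-\varepsilon})$ vectors of the second kind, and they span $\R^r$ even after two of them are removed. We have $w(G)\leq(nN)^dn^2$ and $|\Sigma_2(G)|\geq N^d/12$. Thus Theorem \ref{extend} applies with
\[
\beta=O(r\log n),\qquad\delta=O(n^{1-\varepsilon}+n^{3/4}\log n),
\]
and $G$ becomes binary after $o(n)$ steps. Append zero vectors until there are $k-2$ terms. Then append the negative of the sum of the terms with indices $k-t,\ldots,k-2$, and finally the negative of the sum of all terms. Lemma \ref{gale} yields a full-dimensional $0/1$-polytope of $Q_n$ with $k$ vertices. The indicator vector of $I$ is a relation, so the required affine function exists.

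Let $y\in\Z^d$ with $\|y\|_\infty<bh$. The terms $(-\lambda_i,0),(\mathbf e_1,y_1),\ldots,(\mathbf e_d,y_d)$ in (\ref{config}) form the support of a nonnegative relation if and only if $\lambda_iy=0$. Hence the labeled type determines every $\Lambda(\lambda_i)$. The number of labeled types obtained is therefore at least
\[
\tfrac12\left(\tfrac12N^{d-1-1/\varepsilon}\right)^m=2^{(1-o(1))md\log N}.
\]
Here $d\log N\sim\min\{r^2\log b,(1-2\varepsilon)n\}$. Since $r\leq\sqrt n$, we have $\log b\geq(1-4\varepsilon)\log(n/r)-1$. As $\varepsilon$ is arbitrary, the proposition follows. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{few}.}
Since $\log k!$ is negligible compared with the asserted value, we may count labeled types. Note that $T_n(k)\leq F_n(k)\leq2^{nk}$.

Case 1. $r\leq\sqrt n$. The lower bound is given by Proposition \ref{family}. For the upper bound we follow Goodman and Pollack \cite{GP} and Alon \cite{Alo}. The labeled type of any $n$-dimensional polytope with $k$ vertices is determined by the signs of the maximal minors of its Gale diagram, which is a real $r\times k$ matrix. By \cite[Theorem 6.2.1]{Mat}, any $q$ real polynomials of degree at most $D$ in $v$ variables, where $q\geq v\geq2$, have at most $(50Dq/v)^v$ sign patterns. Taking $q=\binom kr$, $D=r$ and $v=rk$, we find
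\begin{equation}\label{warren}
\log T_n(k)\leq\log P_n(k)\leq r^2k\log(ek/r)=(1+o(1))\,r^2k\log(k/r).
\end{equation}

Case 2. $r>\sqrt n$. The minimum now equals $n$, so only the lower bound needs proof. Put
\[
n_0=n-4,\quad r_0=\lfloor\sqrt n/2\rfloor,\quad k_0=n_0+r_0+1,\quad t=\lfloor(r-r_0)/2\rfloor.
\]
Then $1\leq t<k_0$, and $k-k_0-2t$ equals $4$ or $5$. Proposition \ref{family} gives a family $\mathcal A$ of density $\alpha=2^{-o(n^2)}$ in $(V_{n_0})^{k_0}$. By convexity, there are at least
\[
\alpha^32^{n_0(k_0+2t)}=2^{(1-o(1))nk}
\]
triples $(p^1,p^2,p^3)\in\mathcal A^3$ whose members agree outside $I$. To each triple we assign the following points of $V_{n_0}\times V_4=V_n$:
\[
(p^1_i,0)\quad\mbox{for }i\notin I,\qquad(p^a_i,\mathbf e_a)\quad\mbox{for }i\in I,\ a=1,2,3.
\]
These $k_0+2t$ points lie in the facet $x_n=0$, and their affine hull has dimension at least $n-4$. Add $k-k_0-2t$ points of the opposite facet so as to obtain a full-dimensional polytope.

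For $a=1,2,3$, consider the face on which the last four coordinates, except the $a$-th of them, vanish. It is the graph of an affine function over the convex hull of $p^a$. So the labeled type of the new polytope determines those of $p^1,p^2,p^3$, and hence the triple itself. This gives the lower bound. \qed

The upper bounds just used are bounds for $F_n(k)$ and $P_n(k)$. Combining this with Corollary \ref{many} and Theorem \ref{middle}, we obtain the following statement.

\begin{corollary}
If $k\leq2^n$ and $k-n\to\infty$, then
\[
\log T_n(k)=(1+o(1))\min\{\log F_n(k),\ \log P_n(k)\}.
\]
If $k-n\sim\tau\sqrt{2n/\log n}$ with $\tau>0$ fixed, then $\log T_n(k)\sim\min\{\tau^2,1\}\,n^2$.
\end{corollary}

For $k<2n+50n/\log n$ we have determined only the logarithm of $T_n(k)$, and bounded values of $k-n$ are not covered. We do not know whether $T_n(k)\sim F_n(k)$ holds as soon as $\tau>1$.

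\section{The graph of a random $0/1$-polytope}

In this section, $V$ is a uniformly random subset of $V_n$, and $\Gamma(V)$ is the graph of $\mathrm{conv}(V)$. We establish four properties that hold with high probability, that is, with probability $1-o(1)$. The first two show that the number of common neighbors in $\Gamma(V)$ distinguishes most pairs at distance at most two from all other pairs.

The words \emph{adjacent} and \emph{neighbor} refer to $\Gamma(V)$, while \emph{distance} means Hamming distance. For $D\subseteq[n]$, let $x\oplus D$ be obtained from $x$ by complementing the coordinates in $D$. We write $x\oplus i$ when $D=\{i\}$, and we use the same notation for sets of points. Adjacency of two points is decided within the smallest subcube containing them. Hence points of $V$ at distance one are adjacent. Points of $V$ at distance two are nonadjacent exactly when the whole square that they span lies in $V$.

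\begin{lemma}\label{half}
Let $u,v\in V_n$ be at distance $t\geq2$. There is a family $\mathcal Y(u,v)$ of at most $2^{t^2}$ subsets of the subcube spanned by $u$ and $v$, each of size $2^{t-1}-1$, such that $V$ misses one of them whenever $u$ and $v$ are adjacent.
\end{lemma}

\pf Choose an affine function that vanishes at $u$ and $v$ and is positive on the rest of $V$. After a perturbation, it vanishes at no other vertex of the subcube. It is odd about the center of the subcube, and so it is negative at exactly $2^{t-1}-1$ of these vertices. The possible sets of such vertices correspond to the regions of an arrangement of fewer than $2^{t-1}$ hyperplanes in $\R^{t-1}$. \qed

Define the integer $d$ and the number $\Theta$ by
\[
\tfrac12\log n<2^d\leq\log n,\qquad\Theta=n^d2^{-2^{d+1}}.
\]
By comparing consecutive terms, we see that $\Theta=\max_{t\geq0}n^t2^{-2^{t+1}}$. Also, $\Theta\geq n^{d-2}$ grows faster than any power of $n$.

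\begin{lemma}\label{far}
With high probability, any two points of $V$ at distance at least three have fewer than $\Theta n^{1/5}$ common neighbors.
\end{lemma}

\pf By Lemma \ref{half} and a union bound, with high probability no two adjacent points are at distance greater than $2\log n$. Fix $u\in V_n$ and $i\neq j$. We consider only sets $D\subseteq[n]\setminus\{i,j\}$ with $|D|\leq2\log n$. Call $D$ \emph{open} if $V$ misses a member of $\mathcal Y(u,u\oplus\{i,j\}\oplus D)$. We claim that the probability of having more than $\Theta n^{1/6}$ open sets is at most $4^{-n}$.

The claim then holds for all $u,i,j$ at once with high probability, and it implies the lemma. Indeed, fix three coordinates in which two given points differ. Any common neighbor differs from one of the points in two of these coordinates. So there are at most $6\Theta n^{1/6}$ common neighbors.

Call a sequence $(D_1,\ldots,D_n)$ \emph{spread} if, for each $l$, at most $2^{|D_l|}/400$ subsets of $D_l$ are contained in an earlier term. We first show that, given $D_1,\ldots,D_{l-1}$, only $n^{O(1)}$ sets $D$ violate this condition.

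Let $\mathcal Z$ be the family of all subsets of the earlier terms, so that $|\mathcal Z|\leq n^3$. Let $\mathcal F$ consist of the members of $\mathcal Z$ contained in $D$, and let $D'$ be their union. If $|\mathcal F|>2^{|D|}/400$, then $|D\setminus D'|\leq8$. Since $\mathcal F$ is closed under taking subsets, it generates the group of subsets of $D'$ under symmetric difference. Along a shortest path in the resulting Cayley graph, the translates of $\mathcal F$ by every third vertex are disjoint. So the diameter is less than $1200$, and $D'$ is a symmetric difference of $1200$ members of $\mathcal Z$. This leaves $n^{O(1)}$ choices for $D$.

It follows that if more than $\Theta n^{1/6}$ sets are open, then there are at least $(\Theta n^{1/6}/2)^n$ spread sequences of open sets. In a spread sequence, the subcube that belongs to a term of size $t$ shares at most $2^t/100$ points with the earlier subcubes. By Lemma \ref{half}, the expected number of spread sequences of open sets is thus at most $\sigma^n$, where
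\[
\sigma=\sum_{t\geq0}n^t\,2^{(t+2)^2}\,2^{-(2^{t+1}-1)+2^t/100}.
\]
Each term with $2^t\leq8\log n$ is at most $\Theta n^{0.08+o(1)}$. For $2^t>4\log n$, the ratio of the next term to the present one is less than $1/2$. Hence $\sigma\leq\Theta n^{0.1}$, and the claim follows from Markov's inequality. \qed

A \emph{corner} is a set $U=\{x\oplus i,\,x,\,x\oplus j\}$ with $i\neq j$. In the next lemma we follow Guo and Tomon \cite{GT} in treating the points at distance one separately, and in using concentration only for the points further away.

\begin{lemma}\label{near}
With high probability, every corner $U=\{x\oplus i,\,x,\,x\oplus j\}$ has the following property. If $V$ misses $U\oplus l$ for at least $n/20$ directions $l\neq i,j$, then at least $\Theta n^{1/5}$ points are adjacent to all of $U\cap V$.
\end{lemma}

\pf Fix $U$ and a set $J\subseteq[n]\setminus\{i,j\}$ with $|J|\geq n/20$. For a $d$-subset $D$ of $J$ with largest element $a$, let $A_D$ be the event that $V\cap(U\oplus D)=\{x\oplus D\}$ and that $V$ misses $U\oplus D'$ for all $D'\subseteq D\setminus\{a\}$ with $|D'|\geq2$.

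Suppose that $A_D$ holds and that $V$ misses $U\oplus l$ for all $l\in J$. Take $x=0$. On the subcube through $x$ with directions $D\cup\{i\}$, the function
\[
(d-1)y_a-\sum_{l\in D\setminus\{a\}}y_l
\]
is nonnegative at the points of $V$. Among these points it can vanish only at $x$, $x\oplus i$ and $x\oplus D$, so it defines a face that is a simplex. The same holds for $j$. Thus $x\oplus D$ is adjacent to all of $U\cap V$.

Let $X$ be the number of events $A_D$ that occur. They have a common probability $p\geq2^{-3\cdot2^{d-1}}$. Hence
\[
\mu=\mathbb EX\geq n^{d-o(1)}2^{-3\cdot2^{d-1}}\geq\Theta n^{1/4-o(1)}.
\]
No point is required to lie in $V$ by one event and outside $V$ by another. So Janson's inequality \cite[Theorem 2.14]{JLR} applies. It gives $\mathbb P(X\leq\mu/2)\leq\exp(-\mu^2/(8\Delta))$, where $\Delta$ is the sum of $\mathbb P(A_D\cap A_{D^*})$ over the ordered pairs of events that involve a common point, including $D=D^*$. For such a pair we have $h=|D\cap D^*|\geq2$, and the events share at most $3\cdot2^h$ points. Therefore
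\[
\frac\Delta{\mu^2}\leq\sum_{h=2}^d\left(\frac{20d^2}n\right)^h2^{3\cdot2^h}\leq n^{-2+o(1)},
\]
since $2^{3\cdot2^h}$ is bounded for $h\leq4$ and is at most $n^3$ for $h\leq d$. There are at most $n^24^n$ choices of $U$ and $J$, so a union bound finishes the proof. \qed

We also need to find prescribed patterns near any given point. Call a subset of $V_n$ \emph{small} if it lies in a subcube of dimension $9$.

\begin{lemma}\label{regular}
With high probability, there is a set $Z\subseteq V_n$ that has $O(1)$ points in each ball of radius $10$ and satisfies the following condition. For each small set $U$ disjoint from $Z$ and each $U'\subseteq U$, there are at least $2^{-|U|-1}n$ coordinates $l$, constant on $U$, such that $V\cap(U\oplus l)=U'\oplus l$.
\end{lemma}

\pf Call a small set \emph{irregular} if the condition fails for it. Let $Z$ be the union of a maximal family of pairwise disjoint irregular sets. It remains to show that, for some constant $q$, with high probability no ball of radius $10$ meets $q$ disjoint irregular sets.

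There are at most $2^nn^{O(q)}$ ways to choose $q$ disjoint small sets that meet one such ball. They lie in a subcube of dimension $19q$, and their translates in the other $n-19q$ directions are pairwise disjoint. By the Chernoff bound and independence, all $q$ sets are irregular with probability at most $e^{-cqn}$ for large $n$. Since $c$ does not depend on $q$, any $q>1/c$ will do. \qed

\begin{lemma}\label{test}
With high probability, for every $x\in V_n$ and every $J\subseteq[n]$ with $|J|\geq n/3$, there are distinct $i,j,l,m\in J$ with the following property. In the subcube through $x$ with these four directions, the points of $V$ at distance at least two from $x$ are exactly
\[
x\oplus\{i,j\},\qquad x\oplus\{l,m\},\qquad x\oplus\{i,j,l,m\}.
\]
\end{lemma}

\pf Choose greedily $cn^2$ four-element subsets of $J$, any two of which share at most one element, and order each of them. They succeed independently, each with probability $2^{-11}$. There are at most $4^n$ choices of $x$ and $J$. \qed

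\section{Reconstruction from the graph}

This section is devoted to the following theorem.

\begin{theorem}\label{graph}
All but $o(2^M)$ sets $V\subseteq V_n$ have the following property: every $V'\subseteq V_n$ with $\Gamma(V')\cong\Gamma(V)$ is the image of $V$ under a symmetry of $Q_n$. The number of nonisomorphic graphs of full-dimensional $0/1$-polytopes of $Q_n$ is $(1+o(1))2^M/(2^nn!)$.
\end{theorem}

Call $V$ \emph{typical} if it is full-dimensional and satisfies the conclusions of Lemmas \ref{far}--\ref{test}. This notion is invariant under $B_n$. We first compare two typical sets.

\begin{prop}\label{typical}
For large $n$, two typical sets with isomorphic graphs are $0/1$-equivalent.
\end{prop}

\pf Let $\varphi\colon\Gamma(V)\to\Gamma(V')$ be an isomorphism, where $V$ and $V'$ are typical. Let $Z$ be the set given by Lemma \ref{regular} for $V$, and put $K=V\setminus Z$. For a small subcube $C$, only $O(1)$ translates $C\oplus l$ meet $Z$. So in applying Lemma \ref{regular} we may discard $O(1)$ directions, and require both that $l$ is a new direction and that $C\oplus l$ misses $Z$.

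Apply Lemmas \ref{regular} and \ref{near} to $V$, and Lemma \ref{far} to $V'$. We find that
\begin{equation}\label{close}
\mathrm{dist}(\varphi(u),\varphi(v))\leq2\quad\mbox{if $u$ and $v$ lie in a corner contained in $K$.}
\end{equation}

Step 1. \emph{If $u,u_1\in K$ are at distance one, then so are their images.} By Lemma \ref{regular}, we can extend $\{u,u_1\}$ to a $9$-dimensional subcube contained in $K$. Let $u_1,\ldots,u_9$ be its points at distance one from $u$. They are pairwise nonadjacent, so by (\ref{close}) their images are pairwise at distance two. Four or more pairwise intersecting two-element sets have a common element. Hence there are a point $y$ and distinct directions $a_s$ such that
\[
\varphi(u_s)=y\oplus a_s\qquad\mbox{for }s=1,\ldots,9.
\]
These points are nonadjacent, so $y\in V'$. The point $\varphi(u)$ is within distance two of all of them. Thus either $\varphi(u)=y$, as we wish to show, or $\varphi(u)=y\oplus b$ with $b\notin\{a_1,\ldots,a_9\}$.

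Assume the latter. Since $\varphi(u)$ and $\varphi(u_s)$ are adjacent, we have $y\oplus\{b,a_s\}\notin V'$. For each $s$, there are at least $n/8-O(1)$ new directions $l$ with $\{u,u_s\}\oplus l\subseteq K$. The point $z=u_s\oplus l$ is not adjacent to $u$. By (\ref{close}), $\varphi(z)=\varphi(u)\oplus E$ with $|E|=2$, and the square spanned by $\varphi(u)$ and $\varphi(z)$ lies in $V'$. So $a_s\notin E$. If $b\notin E$, then $\varphi(z)$ is at distance four from $\varphi(u_s)$, contrary to (\ref{close}). Hence $b\in E$, and $\varphi(z)$ is at distance one from $y$. There are at least $9n/8-O(1)$ such points $z$ and only $n$ possible images, which is absurd.

Step 2. \emph{The map $\varphi$ agrees on $K$ with a symmetry of $Q_n$.} By an edge or a square of $K$ we mean one of $Q_n$ with all vertices in $K$. By Step 1, $\varphi$ maps squares of $K$ to squares of $Q_n$. Call two edges of $K$ \emph{linked} if they are joined by a chain of edges in which consecutive members are opposite sides of a square of $K$. Linked edges have parallel images.

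Let $C$ be a subcube of dimension at most $6$, and let $U\subseteq C\cap K$. By Lemma \ref{regular}, there is a new direction $l$ such that $U\oplus l\subseteq V$ and $C\oplus l$ misses $Z$. A second application gives another new direction $l'$, so that
\begin{equation}\label{move}
U\oplus l\subseteq K\qquad\mbox{and}\qquad C\oplus\{l,l'\}\subseteq K.
\end{equation}
Hence any two parallel edges of $K$ inside $C$ are linked.

Fix a direction $i$. For $x\in V_n$, let $e(x)$ be the edge $\{x,x\oplus i\}$ if it lies in $K$. Otherwise let $e(x)$ be a translate of this edge in $K$ given by (\ref{move}) with $U=\emptyset$. If $x$ and $x'$ are at distance one, then $e(x)$ and $e(x')$ lie in a subcube of dimension at most $6$, and so they are linked. It follows that all edges of $K$ in direction $i$ are linked. Their images have a common direction $\pi(i)$.

By (\ref{move}), $K$ contains a square in any two directions, so $\pi$ is a permutation. Every point of $K$ lies on an edge of $K$, by Lemma \ref{regular}. Thus $K$ is connected by its edges, and $\varphi(u\oplus i)=\varphi(u)\oplus\pi(i)$ along each of them. This proves the assertion. After applying a symmetry to $V'$, we may assume that $\varphi$ is the identity on $K$.

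Step 3. \emph{The sets $V$ and $V'$ agree outside $Z$.} We know that $K\subseteq V'$. Let $x\notin V\cup Z$. Two applications of Lemma \ref{regular} give $i\neq j$ such that $x\oplus i$, $x\oplus j$ and $x\oplus\{i,j\}$ lie in $K$. The first two of these points are adjacent in $\Gamma(V)$, and hence in $\Gamma(V')$. Therefore $x\notin V'$.

Step 4. \emph{The sets $V$ and $V'$ agree on $Z$.} Let $x\in Z$. Discard the $O(1)$ coordinates in which $x$ differs from some point of $Z$ at distance at most four. Among the remaining directions, choose a set $J$ of size at least $n/3$ such that the points $x\oplus l$, $l\in J$, are all in $V$ or all outside $V$. Take $i,j,l,m\in J$ as in Lemma \ref{test}. The corresponding subcube meets $Z$ only in $x$, so $V$ and $V'$ agree at its other points.

In the first case, put $u=x\oplus i$ and $v=x\oplus j$. In the second, put $u=x\oplus\{i,j\}$ and $v=x\oplus\{l,m\}$. In both cases $u,v\in K$, and the subcube that they span cuts out a face. This face is a triangle if $x$ is absent, and it is a rectangle with diagonal $uv$ if $x$ is present. So $u$ and $v$ are adjacent in $\Gamma(V)$ if and only if $x\notin V$, and the same holds for $V'$. Since $\varphi$ fixes $u$ and $v$, we conclude that $V=V'$. \qed

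\medskip
\noindent\textit{Proof of Theorem \ref{graph}.}
Put $Y=2^M/(2^nn!)$. Almost all sets are typical, so they form at least $(1-o(1))Y$ orbits of $B_n$. By Proposition \ref{typical}, these orbits have pairwise nonisomorphic graphs. By Lemma \ref{burn1}, there are $(1+o(1))Y$ orbits in all, and this gives the number of graphs.

Only $o(Y)$ orbits are not typical, and each of them shares its graph with at most one typical orbit. Hence only $o(Y)$ orbits share their graph with another orbit. Together they contain $o(2^M)$ sets, and the theorem is proved. \qed

\end{document}
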